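\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
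\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[On matrix polynomials of bounded rank]{On the equations of matrix polynomials of bounded rank \\ and rational curves on determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coefficients of the minors of a given size of a generic matrix polynomial in one variable generate a radical ideal. There is no restriction on the size, the degree, or the characteristic. It follows that on every generic determinantal variety the Fano scheme of lines is reduced, and so is the scheme of rational curves of any degree. Chan and Ilten had proved this for lines on the determinant hypersurface. The statement fails for linear spaces of each dimension greater than one. We also treat Pfaffians, find Gr\"obner bases and symbolic powers, and use Frobenius splitting to show that the irreducible components have reduced intersections.
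\end{abstract}

\maketitle

\section{Introduction}

Generic determinantal varieties are the universal examples of degeneracy loci. Much of their theory rests on the fact that the minors defining them generate a prime ideal (\cite{HE}). Far less is known about the scheme structure of the parameter spaces attached to them.

Let $D_r \subset \PP^{mn-1}$ be the variety of $m \times n$ matrices of rank at most $r$. A line on $D_r$ is given by a pencil of matrices of rank at most $r$, and a rational curve is given by a matrix polynomial of rank at most $r$. These are the points of the affine scheme
\begin{align}
\label{eq:Z}
Z_r = Z_r(m,n,d) = \left\{ A(t) = A_0 + A_1 t + \cdots + A_d t^d \ \middle|\ A_s \in \Mat_{m \times n},\ \ \Wedge^{r+1} A(t) = 0 \right\},
\end{align}
whose equations are the coefficients of the powers of $t$ in the minors of size $r+1$.

The scheme $Z_r$ is usually reducible. For $0<r<\min(m,n)$ its complex points fall into $rd+1$ generic families, which have different dimensions unless $m=n$ (\cite{DDL,DD}). When $m=n=r+1$ it is a complete intersection, and in this case Chan and Ilten proved that the Fano scheme of lines on $D_r$ is reduced (\cite{CI}). In general there are many more equations than the codimension, and as far as we know the question of reducedness has remained open even for lines.

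Our main result answers it: \emph{the scheme $Z_r(m,n,d)$ is reduced for all $m,n,d,r$, over every field} (Theorem \ref{thm:main}). In fact its equations form a Gr\"obner basis with squarefree leading terms. The same holds for alternating matrix polynomials and the coefficients of their Pfaffians, and there the ideal is prime.

We go on to determine all symbolic powers of these ideals (Theorem \ref{thm:symbolic}), and to show that arbitrary intersections of irreducible components of the schemes $Z_r$ are reduced (Corollary \ref{cor:intersections}). We do not find generators for the ideals of the individual components.

\subsubsection{Earlier work}
For $d=0$ the Gr\"obner bases are those of Sturmfels (\cite{Stu}) and of Herzog and Trung (\cite{HT}). The alternating matrix polynomials of rank at most two form the cone over a quantum Grassmannian, for which Sottile and Sturmfels found a quadratic Gr\"obner basis (\cite{SoS}).

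The closest result for all ranks is due to Linshaw and Song (\cite{LS1,LS2}). They develop a standard monomial theory for matrices of formal power series, and prove that the arc schemes of determinantal and Pfaffian varieties are reduced. The scheme $Z_r$ is a linear section of such an arc scheme, so its reducedness is not a formal consequence of theirs. The implication does hold in the other direction (Remark \ref{rmk:arcs}).

For matrices of linear forms in several variables, Makam and Wigderson asked whether the coefficients of the determinant generate a radical ideal (\cite{MW}). Vill, Micha{\l}ek and Taveira Blomenhofer showed that they do not when there are enough variables (\cite{VMB}). For symmetric matrices, Mokhtar found Fano schemes with generically nonreduced components (\cite{Mok}). The paper \cite{CI}, which treats permanents as well as determinants, also contains examples of nonreduced Fano schemes.

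\subsection{How the scheme $Z_r$ appears}
\label{sec:appears}

Write $F_l(D_r)$ for the Fano scheme of $l$-planes in $D_r$. Choosing a basis of the corresponding $(l+1)$-dimensional space of matrices gives a $GL_{l+1}$-torsor
\begin{align}
\label{eq:frames}
\widetilde{F}_l \longrightarrow F_l(D_r).
\end{align}
Here $\widetilde F_l$ is the scheme of matrices $A(\xi) = \xi_0 A_0 + \cdots + \xi_l A_l$ such that $\Wedge^{r+1} A(\xi) = 0$ and $A_0, \dots, A_l$ are linearly independent. In particular $\widetilde F_1$ is open in $Z_r(m,n,1)$.

Similarly, write $\Mor_d(\PP^1, D_r)$ for the scheme of morphisms of degree $d$. Regard the entries of $A(t)$ as sections of $\cO_{\PP^1}(d)$. The open subscheme of $Z_r(m,n,d)$ where they have no common zero is a $\mathbb{G}_m$-torsor over $\Mor_d(\PP^1,D_r)$.

The main theorem therefore shows that $F_1(D_r)$ and $\Mor_d(\PP^1,D_r)$ are reduced. We prove it for maps between any two balanced vector bundles on $\PP^1$, and this gives the same conclusion for rational curves on the determinantal Schubert varieties in Grassmannians (Corollary \ref{cor:curves}). On the other hand, for every $l \geq 2$ and $r \geq 2$ the scheme $F_l(D_r)$ is nonreduced when $m$ and $n$ are large and the characteristic is not two (Proposition \ref{prop:planes}).

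\subsection{Our approach}

We arrange the coefficients of $A(t)$ on a cylinder, which carries a natural partial order. For a suitable weight, the initial terms of the coefficients of the $k \times k$ minors are exactly the antichains of size $k$ (Proposition \ref{prop:leading}). Initial terms of this shape occur for maximal minors in \cite{SoS}. The order is of the kind used by Shi for affine permutations (\cite{Shi}), and up to a reflection its antichains are the streams of \cite{CPY}.

We then show that every matrix supported on a chain is a limit of rescaled matrix polynomials of rank one which obey the degree bound (Proposition \ref{prop:rank-one}). By Dilworth's theorem, a set with no antichain of size $r+1$ is a union of $r$ chains. Adding $r$ matrices of rank one, we find that the radical has no initial terms besides those already accounted for. This use of Dilworth's theorem is the method of Sturmfels and Sullivant for secant varieties (\cite{StS}), and the passage to symbolic powers through Greene's theorem follows Sullivant (\cite{Sul}). What is new is that the method applies on the cylinder, where chains that wind in different ways account for the different components of $Z_r$.

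Finally, the cylinder is partitioned into antichains, so a product of our equations has the product of all the variables as its initial term. As in Knutson's work (\cite{Knu}), such a polynomial defines a Frobenius splitting. A dimension count shows that for square matrices it is compatible with every component of every $Z_r$, and the rectangular case follows by restriction (Theorem \ref{thm:splitting}). For $d=0$ this splitting was studied by Seccia (\cite{Sec}).

\section{Preliminaries}

Reducedness and primality descend along field extensions, so we work over an algebraically closed field $\kk$ of any characteristic.

\subsection{Two partially ordered sets}
\label{sec:posets}

Let $e_1, \dots, e_m$ and $f_1, \dots, f_n$ be the standard column vectors in $\kk^m$ and $\kk^n$. Extend the indexing to all integers by
\[
e_{a+m} = t\, e_a, \qquad f_{b+n} = t\, f_b.
\]
Give $\ZZ^2$ the componentwise order. For $P = (a,b) \in \ZZ^2$, write $a = i + m\alpha$ and $b = j + n\beta$ with $1 \leq i \leq m$ and $1 \leq j \leq n$. The \emph{degree} and the \emph{height} of $P$ are
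\begin{align}
\label{eq:height}
\delta(P) = \alpha + \beta, \qquad \ell(P) = na + mb = ni + mj + mn\,\delta(P).
\end{align}
The degree is weakly increasing on $\ZZ^2$, and the height is strictly increasing. We treat two cases in parallel.

\subsubsection{The general case}
Put $E_P = e_a f_b^{T}$, which is $t^{\delta(P)}$ times a matrix unit. It depends only on the class of $P$ in the cylinder
\[
\cP = \ZZ^2 / \ZZ(m,-n),
\]
and so do $\delta(P)$ and $\ell(P)$. The matrices $E_P$ for $P \in \cP$ form a $\kk$-basis of $\Mat_{m\times n}(\kk[t^{\pm1}])$. For $P,Q \in \cP$ we write $P \leq Q$ if some lifts to $\ZZ^2$ satisfy this inequality. By translating, one may prescribe the lift of $P$. Hence the relation is transitive, and every finite chain in $\cP$ lifts to a chain in $\ZZ^2$. The relation is antisymmetric because the height is strictly increasing.

\subsubsection{The alternating case}
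Here $m=n$, so that $e_a=f_a$. Put $E_P = e_a f_b^T - f_b e_a^T$ and
\[
\cP = \{ (a,b) \in \ZZ^2 \mid a < b < a+n \},
\]
with the order induced from $\ZZ^2$. The elements of $\cP$ are the points $(i+n\alpha, j+n\alpha)$ and $(j+n\alpha, i+n\alpha+n)$ with $1\leq i<j\leq n$, of degrees $2\alpha$ and $2\alpha+1$. So the $E_P$ for $P \in \cP$ form a $\kk$-basis of the alternating matrices over $\kk[t^{\pm 1}]$.

\smallskip
In both cases, \eqref{eq:height} shows the following:
\begin{align}
\label{eq:folding}
\text{for } P \in \ZZ^2, \text{ either } E_P = 0, \text{ or } E_P = \pm E_Q \text{ for some } Q \in \cP \text{ with } \ell(Q) = \ell(P).
\end{align}

\subsection{The ideals $I_k$}
\label{sec:ideals}

A subset $C \subset \cP$ is \emph{convex} if it contains every element lying between two of its elements. The basic example is
\[
C_d = \{ P \in \cP \mid 0 \leq \delta(P) \leq d \}.
\]
In the general case we fix any finite convex set $C$. In the alternating case we take $C = C_d$. Let $V$ be the span of the $E_P$ with $P \in C$, and let $S = \kk[x_P \mid P \in C]$ be its coordinate ring. The generic element of $V$ is
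\[
A(t) = \sum_{P \in C} x_P E_P.
\]
In the general case, let $I_k \subset S$ be generated by the coefficients of the $k \times k$ minors of $A(t)$. In the alternating case, let $I_k$ be generated by the coefficients of the Pfaffians of the principal $2k \times 2k$ submatrices. We set $I_0 = S$. Expansion along a row gives $I_{k} \subset I_{k-1}$. In the general case with $C = C_d$, the ideal $I_{r+1}$ defines the scheme \eqref{eq:Z}.

\begin{Example}
\label{eg:balanced}
A vector bundle on $\PP^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most one. After a common twist, two balanced bundles have the form
\[
\cE = \cO(-1)^{n'} \oplus \cO^{n-n'}, \qquad \cF = \cO(d+1)^{m'} \oplus \cO(d)^{m-m'}
\]
with $d \in \ZZ$. Then $\Hom(\cE,\cF)$ is the space $V$ attached to
\[
C = \{ (a,b) \in \cP \mid \delta(a,b) \geq 0 \ \text{ and } \ \delta(a-m',b-n') \leq d \}.
\]
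This set is convex because $\delta$ is weakly increasing. The ideal $I_{r+1}$ defines the scheme of maps $\psi : \cE \to \cF$ with $\Wedge^{r+1}\psi = 0$.
\end{Example}

\subsection{Transversals and antichains}

In the general case, call a $k$-element set $T \subset \cP$ a \emph{transversal} if the nonzero entries of the matrices $E_P$, $P \in T$, lie in distinct rows and distinct columns. Its \emph{type} is $(R,K,s)$, where $R$ and $K$ are the sets of these rows and columns and $s = \sum_{P \in T} \delta(P)$.

In the alternating case, call $T$ a transversal if the index pairs $\{i,j\}$ of its elements are disjoint. Its type is $(K,s)$, where $K$ is the union of these pairs and $s$ is as before.

For a transversal $T$, let $g_T \in I_{|T|}$ be the coefficient of $t^s$ in the minor of $A(t)$ indexed by $(R,K)$, or in the Pfaffian indexed by $K$. Write $x^{U} = \prod_{P \in U} x_P$ for $U \subset C$. Expanding, we obtain
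\begin{align}
\label{eq:expansion}
g_T = \sum_{U} \pm\, x^{U},
\end{align}
where $U$ runs over the transversals that are contained in $C$ and have the same type as $T$.

\begin{Lemma}
\label{lem:antichains}
Every nonempty antichain of $\cP$ is a transversal. There is exactly one antichain of each type.
\end{Lemma}

\begin{proof}
For nonempty $K \subset \{1, \dots, n\}$, call a set of $|K|$ consecutive elements of $K + n\ZZ$ a \emph{window} of $K$. A nonempty set of integers of diameter less than $n$ is a window of its set of residues. Define the degree of a window to be the sum of the numbers $\beta$ attached to its elements $b = j + n\beta$. Moving a window one step to the right replaces its least element $b$ by $b+n$. So each integer is the degree of exactly one window of $K$.

Consider the general case, and represent the elements of an antichain by points $(a_h,b_h)$ with $1 \leq a_h \leq m$. The $a_h$ are distinct, say $a_1 < \cdots < a_k$. Incomparability gives
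\[
b_1 > b_2 > \cdots > b_k > b_1 - n,
\]
where for $k \geq 2$ the last inequality comes from the lift $(a_1+m, b_1-n)$. Conversely, if these inequalities hold, then all lifts of the $k$ points form one sequence with strictly increasing first coordinates and strictly decreasing second coordinates. The points then form an antichain. Thus an antichain amounts to a set of rows together with a window of the same size.

In the alternating case, the antichains are the sets of points $(a_h,b_h)$ with
\[
a_1 < \cdots < a_k < b_k < \cdots < b_1 < a_1 + n.
\]
Thus an antichain amounts to a window of even size. In both cases the integer $s$ in the type is the degree of the window, and the lemma follows.
\end{proof}

\subsection{Initial forms}
\label{sec:initial}

Give the variable $x_P$ the \emph{weight} $\ell(P)^2$. The weight of a finite subset of $\cP$ is the sum of the squares of the heights of its elements. For nonzero $g \in S$, let $\init(g)$ be the sum of the terms of \emph{least} weight. For a homogeneous ideal $\fa$, let $\init(\fa)$ be the span of the initial forms of its elements. This is an ideal with the same Hilbert function as $\fa$. Consequently, homogeneous ideals $\fa \subset \fb$ with the same initial ideal are equal.

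Order the monomials first by degree, then by declaring smaller weight to be larger, and then lexicographically. Our Gr\"obner bases refer to this term order. Finally, put
\[
J_k = \left( x^T \mid T \subset C \text{ is an antichain of size } k \right).
\]

\subsection{Results that we use}
\label{sec:used}

The first two concern a finite partially ordered set.
\begin{enumerate}
\item \emph{Dilworth's theorem} (\cite{Dil}). If there is no antichain of size $r+1$, then the set is a union of at most $r$ chains.
\item \emph{Greene's theorem} (\cite{Gre}). The largest size of a union of $r$ chains is the minimum of $\sum_h \min(|T_h|,r)$ over all partitions of the set into antichains $T_h$.
\item \emph{The Zariski--Nagata theorem} (see \cite[\S 2.1]{DDGHN}). Let $\fa \subset S$ be radical. A polynomial lies in the symbolic power $\fa^{(c)}$ if and only if all its Hasse derivatives of order less than $c$ lie in $\fa$.
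\item \emph{Frobenius splitting} (\cite[\S 1.2]{BK}). In characteristic $p$, a splitting of $S$ is an additive map $\phi : S \to S$ with $\phi(g^p h) = g\,\phi(h)$ and $\phi(1)=1$. An ideal $\fa$ is \emph{compatible} if $\phi(\fa) \subset \fa$. Compatible ideals are radical, and their sums, intersections and minimal primes are compatible.
\end{enumerate}
Only the first is needed for the main theorem.

\section{The main proof}

\begin{Proposition}
\label{prop:leading}
Among the transversals of a given type, the antichain is the unique one of least weight. In particular, $\init(g_T) = \pm x^T$ for every nonempty antichain $T \subset C$.
\end{Proposition}

\begin{proof}
For one element there is nothing to prove. Suppose next that the transversals have two elements. By \eqref{eq:height}, the sum of the two heights is determined by the type. So we must show that the antichain uniquely minimizes the absolute difference of the heights.

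In the general case, write the antichain as $\{(a_1,b_2),(a_2,b_1)\}$ with $1 \leq a_1 < a_2 \leq m$ and $b_1 < b_2 < b_1+n$. The transversals of its type are
\[
\{(a_1,b_2+nh),\ (a_2,b_1-nh)\} \quad\text{and}\quad \{(a_1,b_1+nh),\ (a_2,b_2-nh)\}, \qquad h \in \ZZ.
\]
Put $\lambda = n(a_2-a_1)$ and $\mu = m(b_2-b_1)$, so that $0 < \lambda,\mu < mn$. The differences of heights are $\mu - \lambda + 2mnh$ and $-\lambda-\mu+2mnh$. For $h=0$ the antichain gives the absolute value $|\lambda-\mu|$, and the other transversal gives $\lambda+\mu$. For $h \neq 0$ the absolute value is at least $2mn - \lambda - \mu > |\lambda - \mu|$.

In the alternating case, write the antichain as $\{(b_1,b_4),(b_2,b_3)\}$ with $b_1 < b_2 < b_3 < b_4 < b_1+n$. Let $\lambda, \nu, \mu$ be the three successive gaps, so that $\lambda+\nu+\mu < n$. Any transversal of this type is obtained by dividing $b_1, \dots, b_4$ into two pairs, multiplying the corresponding matrices by $t^h$ and $t^{-h}$, and adjusting signs. By \eqref{eq:folding}, the difference of heights is $n(\eta + 2nh)$, where $|\eta|$ is $|\lambda-\mu|$ for the pairing of the antichain, and is $\lambda+\mu$ or $\lambda+2\nu+\mu$ for the other two pairings. For $h \neq 0$ we have
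\[
|\eta + 2nh| \geq 2n - \lambda - 2\nu - \mu > \lambda + \mu.
\]
This settles the case of two elements.

Now let $U$ be any transversal that is not an antichain. Choose two comparable elements of $U$ and replace them by the two-element antichain of the same type. The result is a transversal of the same type as $U$ and of smaller weight. Weights are nonnegative integers, so repeating this step leads to an antichain, which is unique by Lemma \ref{lem:antichains}. The last assertion follows from \eqref{eq:expansion}.
\end{proof}

By a \emph{path} we mean a finite sequence in $\ZZ^2$ with steps $(1,0)$ and $(0,1)$. Let $\eps$ be a new variable, and write $\ord$ for the order of vanishing at $\eps = 0$.

\begin{Proposition}
\label{prop:rank-one}
Let $\gamma$ be a path from $(a_0,b_0)$ to $(a_1,b_1)$, and let $\Pi$ be the set of lattice points of $[a_0,a_1] \times [b_0,b_1]$. Choose $z_P \in \kk^\times$ for each $P \in \gamma$. Then there are units $u_a, v_b \in \kk[\eps^{\pm 1}]$ such that for all $P = (a,b) \in \Pi$:
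\[
u_a v_b = z_P\, \eps^{\ell(P)^2} \ \text{ if } P \in \gamma, \qquad\qquad \ord(u_a v_b) > \ell(P)^2 \ \text{ if } P \notin \gamma.
\]
\end{Proposition}

\begin{proof}
Set $u_{a_0} = 1$. Each step of $\gamma$ reaches a new value of $a$ or a new value of $b$, so the equations along $\gamma$ determine the remaining $u_a$ and $v_b$ one at a time. Put
\[
\rho(a,b) = \ord(u_a) + \ord(v_b) - (na+mb)^2.
\]
For $a_0 \leq a < a_1$, let $b(a)$ be the second coordinate at which $\gamma$ steps from $a$ to $a+1$. The difference $\rho(a+1,b) - \rho(a,b)$ is an affine function of $b$ with slope $-2mn$, and it vanishes at $b(a)$. Therefore
\[
\rho(a+1,b) - \rho(a,b) = 2mn\,\big(b(a) - b\big).
\]
Fix $b$, and let $(a',b), \dots, (a'',b)$ be the points of $\gamma$ with this second coordinate. We have $b(a) < b$ for $a < a'$, and $b(a) > b$ for $a \geq a''$. So $\rho(\,\cdot\,,b)$ strictly decreases until $a'$, is zero from $a'$ to $a''$, and strictly increases afterwards. Hence $\rho$ is positive off $\gamma$.
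\end{proof}

\begin{Theorem}
\label{thm:main}
For every $r \geq 0$, the ideal $I_{r+1}$ is radical and $\init(I_{r+1}) = J_{r+1}$. The polynomials $g_T$, where $T \subset C$ is an antichain of size $r+1$, form a Gr\"obner basis. In the alternating case $I_{r+1}$ is prime.

In particular, $Z_r(m,n,d)$ is reduced. More generally, for balanced bundles $\cE$ and $\cF$ on $\PP^1$, the scheme of maps $\psi : \cE \to \cF$ with $\Wedge^{r+1}\psi=0$ is reduced.
\end{Theorem}

\begin{proof}
We define a cone $Y \subset V$. In the general case, $Y$ consists of the elements of $V$ of the form $uv^T$, where $u$ and $v$ are vectors of Laurent polynomials in $t$. In the alternating case, $Y$ consists of the matrices $uv^T - vu^T$, where $u$ and $v$ are polynomial vectors of degrees at most $\lfloor d/2 \rfloor$ and $\lceil d/2 \rceil$.

Let $\fa$ be the ideal of polynomials that vanish on all sums of $r$ elements of $Y$. It is homogeneous and radical, and it contains $I_{r+1}$. In the alternating case it is prime, because the set of these sums is the image of an affine space. By Proposition \ref{prop:leading},
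\[
J_{r+1} \subset \init(I_{r+1}) \subset \init(\fa).
\]
We will show that $\init(\fa) \subset J_{r+1}$. By \S\ref{sec:initial} this gives $I_{r+1} = \fa$, and with Example \ref{eg:balanced} it proves all the assertions.

Consider first a nonempty chain in $C$. Regard it as a chain in $\ZZ^2$, lifting it in the general case, and join its elements by a path $\gamma$. Choose scalars $z_P \in \kk^\times$ and apply Proposition \ref{prop:rank-one}. Put
\[
B(\eps) = \sum_{P = (a,b) \in \Pi} u_a v_b\, E_P, \qquad u = \sum_{a} u_a e_a, \qquad v = \sum_b v_b f_b.
\]
We claim that $B(\eps) \in Y$ for all $\eps \in \kk^\times$. In the general case $B(\eps) = uv^T$. Every point of $\Pi$ lies between the ends of the chain, so its class lies in $C$ by convexity, and $B(\eps) \in V$. In the alternating case $B(\eps) = uv^T - vu^T$. Every point of $C_d$ has $0 \leq \alpha \leq \lfloor d/2 \rfloor$ and $0 \leq \beta \leq \lceil d/2 \rceil$, in the notation of \eqref{eq:height}. The same bounds then hold on $\Pi$, so $u$ and $v$ have the required degrees. This proves the claim. By \eqref{eq:folding} and Proposition \ref{prop:rank-one}, for every $Q \in C$ we have
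\begin{align}
\label{eq:asymptotic}
x_Q\big(B(\eps)\big) = \eps^{\ell(Q)^2} \Big( x_Q\Big( \sum_{P \in \gamma} z_P E_P \Big) + O(\eps) \Big).
\end{align}

Now let $g \in \fa$ be nonzero, and suppose that some monomial of $\init(g)$ is not in $J_{r+1}$. The set $F \subset C$ of variables occurring in this monomial has no antichain of size $r+1$. By Dilworth's theorem it is a union of at most $r$ chains. Apply the construction to each of them, obtaining paths $\gamma_h$ and matrices $B_h(\eps)$, with scalars $z_{h,P}$. If $w$ is the weight of $\init(g)$, then \eqref{eq:asymptotic} gives
\[
0 = g\Big( \sum_h B_h(\eps) \Big) = \eps^{w} \Big( \init(g)\Big( \sum_h \sum_{P \in \gamma_h} z_{h,P} E_P \Big) + O(\eps) \Big).
\]
So $\init(g)$ vanishes at $\sum_{h,P} z_{h,P} E_P$ whenever all the scalars are nonzero, and hence for all scalars. In particular it vanishes on the span of the $E_P$ with $P \in F$. This is impossible, because it contains a monomial in the variables indexed by $F$.
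\end{proof}

\begin{Remark}
The leading coefficients of the $g_T$ are $\pm 1$. Hence the monomials outside $J_{r+1}$ span the corresponding quotient ring over $\ZZ$, and they are independent by the theorem in characteristic zero. So $Z_r$ is flat over $\ZZ$, and its Hilbert function does not depend on the field.
\end{Remark}

\begin{Remark}
\label{rmk:arcs}
Let $I^\infty_{r+1}$ be the analogous ideal for a generic matrix of formal power series. It is homogeneous for the grading in which $x_P$ has degree $\delta(P)$. Suppose that $g$ has degree $d$ in this grading and that a power of $g$ lies in $I^\infty_{r+1}$. Setting the variables outside $C_d$ to zero and applying the theorem gives $g \in I_{r+1}$. The two ideals agree in degrees at most $d$, so $g \in I^\infty_{r+1}$. This recovers the reducedness of the arc schemes, proved in \cite{LS1,LS2}.
\end{Remark}

\subsection{Symbolic powers}

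We keep the setting of \S\ref{sec:ideals}, in either case.

\begin{Theorem}
\label{thm:symbolic}
For $r \geq 0$ and $c \geq 1$ we have
\[
I_{r+1}^{(c)} = \sum I_{k_1} I_{k_2} \cdots I_{k_q},
\]
where the sum runs over all $q$ and all $k_1, \dots, k_q > r$ with $\sum_h (k_h - r) \geq c$.
\end{Theorem}

\begin{proof}
The generators of $I_k$ have degree at most one in each variable. Up to sign, each of their partial derivatives is zero or a generator of $I_{k-1}$. By the Zariski--Nagata theorem, $I_k \subset I_{r+1}^{(k-r)}$ for $k > r$. So the right side, which we call $\fb$, is contained in the left side.

Let $x^\sigma$ be a monomial of $\init(g)$, where $g \in I_{r+1}^{(c)}$ and $\sigma \in \ZZ_{\geq 0}^C$. It suffices to show that $x^\sigma \in \init(\fb)$. Let $F \subset C$ be a union of $r$ chains, and let $\tau$ agree with $\sigma$ off $F$ and vanish on $F$. The Hasse derivative $\partial^{(\tau)}$ sends $x^\sigma$ to $x^{\sigma-\tau}$, with coefficient one. Hence $\partial^{(\tau)} \init(g)$ is nonzero, equals $\init(\partial^{(\tau)} g)$, and contains a monomial supported on $F$. Such a monomial is not in $J_{r+1}$. By Theorem \ref{thm:main}, $\partial^{(\tau)} g \notin I_{r+1}$, and therefore $|\tau| \geq c$.

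Form a new partially ordered set by replacing each $P \in C$ with a chain of $\sigma_P$ elements. We have just shown that a union of $r$ chains in it has at most $|\sigma| - c$ elements. By Greene's theorem, we can write $x^\sigma = \prod_h x^{T_h}$, where the $T_h$ are nonempty antichains of $C$ with
\[
\sum_h \max(|T_h| - r, 0) \geq c.
\]
Then $\prod_h g_{T_h}$ lies in $\fb$, and its initial form is $\pm x^\sigma$.
\end{proof}

\subsection{Intersections of components}

In this subsection we consider the general case with $C = C_d$. Put $N = n(d+1)$.

\begin{Lemma}
\label{lem:codim}
Suppose that $m = n$ and $0 \leq r < n$. Every irreducible component of $Z_r$ has codimension at most $(n-r)(N-r)$ in $V$.
\end{Lemma}

\begin{proof}
Let $A \in Z_r$ have rank $r' < r$ over $\kk(t)$. Choose a nonzero minor of size $r'$, and add a nonzero constant to one entry outside its rows and columns. This raises the rank by exactly one. Hence the matrices of rank $r$ are dense in $Z_r$, and it suffices to bound the local dimension at each such matrix $A$.

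View $A$ as a map $\cO^n \to \cO(d)^n$ on $\PP^1$. Its image $\cQ$ is a bundle of rank $r$ and of some degree $q$. The line bundle summands of $\cQ$ have degree at most $d$, so $H^1(\cQ^\vee(d)) = 0$. The quotient bundles of $\cO^n$ of rank $r$ and degree $q$ form a smooth variety of dimension $r(n-r) + nq$, since the tangent bundle of the Grassmannian is globally generated. For $\cQ'$ near $\cQ$, the spaces $\Hom(\cQ', \cO(d)^n)$ form a vector bundle of rank $n(r(d+1) - q)$ over this variety.

The injective maps form an open subset of the total space, of dimension $r(n-r) + rN$. Composition with $\cO^n \to \cQ'$ sends this subset injectively to $Z_r$, and the image contains $A$. Since $\dim V = nN$, the codimension at $A$ is at most $nN - r(n-r) - rN = (n-r)(N-r)$.
\end{proof}

\begin{Theorem}
\label{thm:splitting}
Suppose that $\kk$ has characteristic $p>0$. For all $m,n,d$ there is a Frobenius splitting of $S$ that is compatible with all the ideals $I_k$.
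\end{Theorem}

\begin{proof}
Suppose first that $m=n$. The set $C_d$ is represented by the points $(a,b)$ with $1 \leq a \leq n$ and $1 \leq b \leq N$, and the height is $n(a+b)$. The nonempty level sets of the height are antichains. Two of them have each of the sizes $1, \dots, n-1$, and the other $N-n+1$ have size $n$. Let $\Phi$ be the product of the polynomials $g_T$ over these level sets. By Proposition \ref{prop:leading},
\[
\init(\Phi) = \pm \prod_{P \in C} x_P.
\]

Let $\Tr : S \to S$ be the additive map with $\Tr(g^ph) = g \Tr(h)$ that sends $\prod_P x_P^{p-1}$ to $1$, and sends every other monomial with all exponents less than $p$ to $0$. Put $\phi(g) = \Tr(\Phi^{p-1} g)$. The polynomial $\Phi^{p-1}$ is homogeneous of degree $(p-1)|C|$, so only its monomial $\prod_P x_P^{p-1}$ contributes to $\phi(1)$. This monomial is the initial form and has coefficient $1$. Thus $\phi$ is a splitting.

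Let $r<n$, and let $\fp$ be a minimal prime of $I_{r+1}$, of codimension $c$. Summing over the level sets gives
\[
\sum_T \max(|T|-r,0) = (n-r-1)(n-r) + (N-n+1)(n-r) = (n-r)(N-r).
\]
By Theorem \ref{thm:symbolic} and Lemma \ref{lem:codim}, $\Phi \in \fp^{c} S_\fp$. The ideal $\fp S_\fp$ has $c$ generators, so
\[
\Phi^{p-1} \fp \subset \fp^{c(p-1)+1} S_\fp \subset \fp^{[p]} S_\fp,
\]
where $\fp^{[p]}$ is generated by the $p$-th powers of the elements of $\fp$. Since Frobenius is flat on $S$, the ideal $\fp^{[p]}$ is $\fp$-primary. Hence $\Phi^{p-1}\fp \subset \fp^{[p]}$, and $\phi(\fp) \subset \fp$. By Theorem \ref{thm:main}, $I_{r+1}$ is the intersection of these primes, so it is compatible as well.

For rectangular matrices we may assume $m<n$, after transposing. Grade the ring for $n \times n$ matrices by giving degree $0$ to the variables in the first $m$ rows and degree $1$ to the others. Then $\Phi$ is homogeneous, of the same degree as the product of all the variables. So $\phi$ preserves the subring of degree $0$, which is the ring for $m \times n$ matrices. The degree $0$ part of each $I_k$ is the corresponding ideal for $m \times n$ matrices. The restriction of $\phi$ is therefore the required splitting.
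\end{proof}

\begin{Corollary}
\label{cor:intersections}
Let $\kk$ have any characteristic, and fix $m,n,d$. Let each of $X_1, \dots, X_q$ be a reduced union of irreducible components of the schemes $Z_0, Z_1, Z_2, \dots$. Then the scheme-theoretic intersection $X_1 \cap \cdots \cap X_q$ is reduced.
\end{Corollary}

\begin{proof}
In characteristic $p$ this follows from Theorem \ref{thm:splitting} and \S\ref{sec:used}(4). In characteristic zero the components are defined over a number field, and we spread them out over its ring of integers. For all but finitely many primes, their reductions are the reduced geometric components of the reductions of the $Z_r$, and forming the unions $X_h$ commutes with reduction. The intersection therefore has geometrically reduced fibers at almost all primes. This property is constructible on the base, so it holds for the generic fiber (compare \cite[\S 1.6]{BK}).
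\end{proof}

\section{Rational curves and Fano schemes}

By a \emph{Pfaffian variety} we mean the projective variety of alternating matrices of rank at most $2r$. By a \emph{determinantal Schubert variety} we mean the subvariety $\Omega \subset \Gr(k, \kk^m \oplus \kk^{m'})$ of $k$-dimensional subspaces whose projection to $\kk^m$ has rank at most $r$. These varieties are cut out as schemes by the evident Pfaffians and minors.

\begin{Corollary}
\label{cor:curves}
Let $X$ be a generic determinantal variety or a Pfaffian variety. Then the Fano scheme of lines $F_1(X)$ is reduced, and so is $\Mor_d(\PP^1,X)$ for every $d \geq 1$. The scheme $\Mor_d(\PP^1,\Omega)$ is also reduced for every determinantal Schubert variety $\Omega$.
\end{Corollary}

\begin{proof}
For $X = D_r$ we use the torsors of \S\ref{sec:appears}. Their total spaces are reduced by Theorem \ref{thm:main}, and hence so are their bases. The argument for Pfaffian varieties is the same.

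A morphism of degree $d$ from $\PP^1$ to the Grassmannian is a subbundle $\cU \subset \cO^{m+m'}$ of rank $k$ and degree $-d$. Its dual is globally generated, so it has a canonical resolution
\[
0 \to H^0(\cU^\vee(-1)) \otimes \cO(-1) \to H^0(\cU^\vee) \otimes \cO \to \cU^\vee \to 0.
\]
The two vector spaces have dimensions $d$ and $k+d$, and the resolution exists in families and commutes with base change (\cite{Str}). Choosing bases gives a $GL_d \times GL_{k+d}$-torsor $W$ over the scheme of such morphisms. After dualizing, $W$ is the open set of triples
\[
\psi : \cO^{k+d} \to \cO(1)^d, \qquad M : \cO^{k+d} \to \cO^m, \qquad M' : \cO^{k+d} \to \cO^{m'}
\]
such that $\psi$ is surjective and $(M,M')$ embeds $\cU = \ker \psi$ as a subbundle.

The surjection $\psi$ splits locally on $W \times \PP^1$. So the minors of size $r+1$ of $M|_{\cU}$ generate the same ideal as the minors of size $r+d+1$ of
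\[
(\psi, M) : \cO^{k+d} \to \cO(1)^d \oplus \cO^m.
\]
Both bundles here are balanced. Thus the preimage of $\Mor_d(\PP^1,\Omega)$ in $W$ is open in the product of an affine space and a scheme that is reduced by Theorem \ref{thm:main}.
\end{proof}

The statement about lines does not extend to any higher dimension. The nilpotent element in the next proof is one of the cubics of \cite{VMB}. We include the short verification.

\begin{Proposition}
\label{prop:planes}
Suppose that the characteristic of $\kk$ is not two. Let $l \geq 2$ and $r \geq 2$. If $m \geq (r-1)(l+1)+2$ and $n \geq r+1$, then $F_l(D_r)$ is not reduced.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the scheme of matrices $M = \left(\begin{smallmatrix} a & b \\ c & a' \end{smallmatrix}\right)$ of linear forms in $\xi_0, \dots, \xi_l$ with $\det M = 0$. Write $a = \sum_i a_i \xi_i$, and similarly for the other entries. Let $\theta$ be the determinant of the matrix with rows $(a_i,b_i,c_i)$ for $i = 0,1,2$. A linear space of singular $2 \times 2$ matrices has dimension at most two, so $\theta$ is nilpotent on $\Sigma$.

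Substitute $a = \xi_0$ and $a' = 0$. Then $\theta$ becomes $b_1c_2 - b_2c_1$, and up to sign the equations of $\Sigma$ become $b_ic_i$ and $b_ic_j + b_jc_i$. These quadrics do not span $b_1c_2 - b_2c_1$, since the characteristic is not two. So $\theta \neq 0$ on $\Sigma$.

We now exhibit $\Sigma$ as a retract of an open subscheme of $\widetilde F_l$. Put $q = (r-1)(l+1)$. Each of the first $r-1$ columns of $A(\xi)$ has $l+1$ coefficient vectors. List these vectors in order as the columns of an $m \times q$ matrix $\left(\begin{smallmatrix} G \\ H \end{smallmatrix}\right)$, with $G$ square. Let $U \subset \widetilde F_l$ be the open subscheme where $G$ is invertible. On $U$ we have
\[
\begin{pmatrix} G^{-1} & 0 \\ -HG^{-1} & 1 \end{pmatrix} A(\xi) = \begin{pmatrix} L & * \\ 0 & A' \end{pmatrix},
\]
where $L$ is the block diagonal matrix made of $r-1$ copies of the column $(\xi_0, \dots, \xi_l)^T$. Let $M$ be the upper left $2 \times 2$ block of $A'$. One minor of size $r+1$ of the right side is $\xi_0^{r-1} \det M$. Since $\xi_0$ is a nonzerodivisor over any ring, $\det M = 0$. This defines a morphism $U \to \Sigma$.

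Conversely, send $M \in \Sigma$ to the block diagonal matrix with blocks $L$ and $M$, padded with zeros. It has at most $r+1$ nonzero columns, and each of its minors of size $r+1$ is a multiple of $\det M$. So it is a point of $U$, with $G=1$ and $H=0$, and we have a section of $U \to \Sigma$. Hence $\kk[\Sigma]$ embeds in the ring of functions on $U$, and $U$ is not reduced. The map \eqref{eq:frames} is smooth, so $F_l(D_r)$ is not reduced either.
\end{proof}

\begin{Remark}
Theorem \ref{thm:main} fails for arbitrary pairs of bundles. Take $\cE = \cO \oplus \cO(-2)$ and $\cF = \cO(1) \oplus \cO(-1)$. A map $\cE \to \cF$ is triangular, with determinant $(a_0+a_1t)(c_0+c_1t)$. Modulo the three coefficients of this product, $a_0c_1$ is a nonzero nilpotent.

It also fails for symmetric matrices. If $a,b,c$ are polynomials of degree at most one and $ac = b^2$, then they are proportional. So $a_0b_1 - a_1b_0$ is nilpotent modulo the three coefficients of $ac-b^2$, but it is not in their span.
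\end{Remark}

\end{document}
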